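# Sharp convergence rates for the combinatorial integral approximation with relaxed multibang regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manns proved, without a rate, that relaxing and rounding yields minimizing sequences for integer optimal control problems with relaxed multibang regularizers. We replace the averaging and rounding steps of his method and determine the optimal rates on arbitrary grids in every dimension $d$. The main tool is a new $O(N\log N)$ rounding algorithm. On $N$ cells of diameter at most $h$, its error in $H^{-s}$ is $O(h^{\min(s,d)})$, with no logarithmic loss at $s=d$, and it does not increase a prescribed linear cost. Sum-up rounding is at most first order, however the cells are ordered. For elliptic tracking problems with $d\ge2$ we obtain state error $O(h^2)$ and integrality gap $O(h^4)$. Both orders are optimal, and neither needs an assumption on the structure of the optimal control.

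## 1. Setting and known results

Let $\Omega\subset\mathbb R^d$ be a bounded domain, let $V=\{\nu_1,\dots,\nu_M\}\subset\mathbb R^m$, and let $\Sigma$ be the probability simplex in $\mathbb R^M$. As in [1], let $g_i\ge0$ be such that the $(\nu_i,g_i)$ are the extreme points of $\operatorname{conv}\{(\nu_i,g_i)\}_i+\{0\}\times[0,\infty)$. The *relaxed multibang regularizer* is
$$R(v)=\int_\Omega g(v),\qquad g(u)=\min\Big\{\sum_i a_ig_i:\ a\in\Sigma,\ \sum_i a_i\nu_i=u\Big\}.$$
We have $g(\nu_i)=g_i$, and there is a Borel map $\phi:\operatorname{conv}V\to\Sigma$ that selects a minimizer $a$ for each $u$ [1, Lemmas 2.8 and 2.10].

Let $U$ be the set of measurable maps $\Omega\to\operatorname{conv}V$. Let $F:U\to\mathbb R$ be weak-$*$ sequentially continuous, and put $J=F+R$. The functional $R$ is weak-$*$ sequentially lower semicontinuous. The minimum $J^*=\min_UJ$ exists and equals the infimum of $J$ over $V$-valued controls [1, Theorem 2.12].

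A *grid* $\mathcal T$ is any partition of $\Omega$ into $N$ measurable cells of positive measure, and $h$ is the largest cell diameter. Each cell lies in an axis-parallel cube of side $h$, so $|T|\le h^d$. Let $U_{\mathcal T}\subset U$ consist of the cellwise constant controls, and $V_{\mathcal T}\subset U_{\mathcal T}$ of the $V$-valued ones. Put
$$J^{\rm rel}_{\mathcal T}=\min_{U_{\mathcal T}}J,\qquad J^{\rm int}_{\mathcal T}=\min_{V_{\mathcal T}}J.$$
A *relaxed control* is a measurable map $\Omega\to\Sigma$. It is *binary* if its values are vertices of $\Sigma$.

We write $\|u\|_{-s}$ for the $H^{-s}(\mathbb R^d)$ norm of the zero extension of $u$. The space $H^r(\Omega)$ consists of restrictions of $H^r(\mathbb R^d)$ functions, with the quotient norm. Constants $C,c>0$ may depend on $\Omega$, $V$, the $g_i$ and the Sobolev exponents, but never on the grid or the control.

**The theorem to be improved.** The main result of [1], Theorem 3.8, assumes that $F$ is convex and that the grids are nested, ordered and regularly shrinking. Near-minimizers $v^n$ of smoothed relaxations are averaged over cells and rounded to $V$-valued controls $\hat v^n$. Along any subsequence with $v^n\rightharpoonup^*v^*$, the limit minimizes $J$, and
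$$\hat v^n\rightharpoonup^*v^*,\qquad F(\hat v^n)\to F(v^*),\qquad R(\hat v^n)\to R(v^*).\tag{1}$$
No rate is given.

**Known rounding methods.** The roundings in [1] are those that keep the prefix integrals $\int_{T_1\cup\dots\cup T_j}(\alpha-\omega)$ of the order of a cell volume, where $\alpha$ is the input and $\omega$ the output. Sum-up rounding is the main example. This property gives:

- first-order estimates for ODEs (Sager, Bock and Diehl [2]);
- convergence for elliptic equations (Manns and Kirches [3]);
- the convergence rates of Kirches, Manns and Ulbrich [4];
- convergence on adaptive grids (Bestehorn, Hansknecht, Kirches and Manns [5]).

Theorem 4(b) below shows that this property cannot give more than first order in any $H^{-s}$. Randomized rounding was studied by Köhler, Kröger and Kirches [6]. Independent rounding is limited to order $d/2$, since the mass error on a uniform grid can have standard deviation of order $h^{d/2}$.

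**Related results.** Sigma-delta quantization reaches higher order for inputs bounded away from the extreme levels [7, 8]. Optimal controls typically violate this condition. For an arbitrary measure, discrepancy theory gives equal-weight $N$-point quadrature with error $N^{-1}$ times a power of $\log N$ on functions of bounded mixed variation [9]. For that class, logarithms are necessary when $d\ge2$ [10]. Second-order approximation by piecewise constant *relaxed* controls on an interval goes back to Veliov [11]. The multibang error estimates of Clason, Do and Pörner [12] concern the relaxation and assume a structural condition on the adjoint state.

## 2. New results

**Theorem 1 (optimal rounding).** Let $\beta$ be a cellwise constant relaxed control on any grid, and let $(c_{T,i})$ be real numbers. A deterministic algorithm computes a cellwise constant binary control $\omega$ with the following properties.

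1. For every $i$ and $1<q<\infty$,
$$\Big|\int_\Omega(\omega_i-\beta_i)f\Big|\le Ch^d\|f\|_{W^{d,q}(\mathbb R^d)}.$$
Moreover, $\|\omega-\beta\|_{-s}\le Ch^{\min(s,d)}$ for all $s\ge0$.
2. $\omega_{T,i}=0$ whenever $\beta_{T,i}=0$.
3. $\sum_{T,i} c_{T,i}\omega_{T,i}\le\sum_{T,i} c_{T,i}\beta_{T,i}$.

Given a point in each cell and the cell moments of degree less than $d$, the algorithm uses $O(N\log(2N))$ arithmetic operations. A randomized version satisfies 1 and 2 surely, and $\mathbb E\omega=\beta$.

Rates for the objective need quantitative continuity of $F$. For $s>0$ we use either of the following conditions at a point $v\in U$. Both are required for all $w\in U$, and the second for some $p_v\in L^1(\Omega;\mathbb R^m)$:
$$|F(w)-F(v)|\le\Lambda\|w-v\|_{-s},\tag{L$_s$}$$
$$F(w)\le F(v)+\int_\Omega p_v\cdot(w-v)+\tfrac\Lambda2\|w-v\|_{-s}^2.\tag{D$_s$}$$
Neither requires convexity. In applications, $s$ is the smoothing order of the control-to-state map and $p_v$ is the adjoint state.

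**Theorem 2 (loss caused by rounding).** Let $v\in U$. Put $\kappa=d$ if $v\in U_{\mathcal T}$, and $\kappa=\min(2,d)$ otherwise. The control $\hat v\in V_{\mathcal T}$ constructed in Section 5 satisfies:

- **(a)** $\|\hat v-v\|_{-s}\le Ch^{\min(s,\kappa)}$ for all $s\ge0$, and $|R(\hat v)-R(v)|\le Ch^\kappa$.
- **(b)** If (L$_s$) holds at $v$, then $|J(\hat v)-J(v)|\le C(1+\Lambda)h^{\min(s,\kappa)}$.
- **(c)** If (D$_s$) holds at $v\in U_{\mathcal T}$, then $J(\hat v)\le J(v)+C\Lambda h^{2\min(s,d)}$.
- **(d)** If (D$_s$) holds at $v$ with $p_v\in H^r(\Omega)$, $r>0$, then
$$J(\hat v)\le J(v)+C\big(1+\Lambda+\|p_v\|_{H^r}\big)h^{\min(r,2s,2)}.$$

Here $v$ need not be optimal or stationary. The next theorem improves [1, Theorem 3.8].

**Theorem 3 (main theorem).** Let $\mathcal T_n$ be arbitrary grids with $h_n\to0$. Let $v^n\in U$ satisfy $J(v^n)\le J^*+\varepsilon_n$ with $\varepsilon_n\to0$, and let $\hat v^n$ be given by Theorem 2.

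Then $J(\hat v^n)\to J^*$. The sequence $(v^n)$ has weak-$*$ cluster points. Each cluster point $v^*$ minimizes $J$, and (1) holds along the corresponding subsequence. Moreover,
$$0\le J(\hat v^n)-J^*\le\varepsilon_n+\begin{cases}O\big(h_n^{\min(s,2,d)}\big)&\text{under (L}_s),\\ O\big(h_n^{\min(r,2s,2)}\big)&\text{under (D}_s)\text{ with }\sup_n\|p_{v^n}\|_{H^r}<\infty,\end{cases}$$
where the conditions are imposed at all $v^n$ with one constant $\Lambda$.

If the conditions hold throughout $U$, the gaps on every grid obey the following bounds. The last entry assumes $p_{v^*}\in H^r(\Omega)$ for some minimizer $v^*$ of $J$ on $U$.

| | integrality gap $J^{\rm int}_{\mathcal T}-J^{\rm rel}_{\mathcal T}$ | total gap $J^{\rm int}_{\mathcal T}-J^*$ |
|---|---|---|
| (L$_s$) | $O(h^{\min(s,d)})$ | $O(h^{\min(s,2,d)})$ |
| (D$_s$) | $O(h^{2\min(s,d)})$ | $O(h^{\min(r,2s,2)})$ |

The iterates of [1] are admissible here. They are $\varepsilon^n$-minimizers of $F+R_{\gamma^n}$, where the Moreau smoothing satisfies $0\le R-R_\gamma\le C\gamma$ on $U$ [1, Section 2.5]. So one may take $\varepsilon_n=\varepsilon^n+C\gamma^n$.

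**Theorem 4 (sharpness).** Let $\Omega=(0,1)^d$, $V=\{0,1\}$ and $R=0$, and use uniform dyadic grids.

- **(a)** The exponents in the table are optimal, even for convex $F$. So are those of the $H^{-s}$ bounds in Theorems 1 and 2(a).
- **(b)** For small $h$ and every ordering of the cells, there is $v\in U_{\mathcal T}$ whose sum-up rounding $w$ satisfies $\|w-v\|_{-s}\ge c_sh$ for every $s\ge0$. The same $w$ is the unique minimizer of the largest prefix error over $V_{\mathcal T}$.

## 3. Proof of Theorem 1

We first treat a scalar problem. Fix $\theta,x^0\in[0,1]^{\mathcal T}$. For $z\in\mathbb R^{\mathcal T}$ put
$$\sigma(z)=\sum_Tz_T\theta_T1_T.$$
The algorithm maintains a vector $x\in[0,1]^{\mathcal T}$, initially $x^0$. A coordinate is *fractional* if it lies in $(0,1)$.

A *move* replaces $x$ by $x+\tau z$ with $\tau\in\{\tau^-,\tau^+\}$. The algorithm supplies $z$ and $\tau^-<0<\tau^+$. The choice between $\tau^-$ and $\tau^+$ is left free.

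**Proposition 5.** A bounded number of moves transforms $x^0$ into some $y\in\{0,1\}^{\mathcal T}$. For all choices in the moves, integral coordinates of $x^0$ are unchanged, and
$$\Big|\int\sigma(y-x^0)f\Big|\le Ch^d\|f\|_{W^{d,q}(\mathbb R^d)}\qquad(1<q<\infty).$$

One ingredient is the elimination step of Beck and Fiala [13], whose unbiased form is used by Deville and Tillé [14]. Applying it in every cube of a hierarchy costs $h^d$ per level, which loses a logarithm. We instead pay only for cubes that contain a comparably large subcube with little fractional mass. Elsewhere there is enough slack to pass the error on along a Hilbert curve, in the spirit of error diffusion [8].

### 3.1 Polynomials and cubes

Let $\mathcal P$ be the space of polynomials of degree less than $d$, and let $k=\dim\mathcal P+1$. The *moments* of a function are its integrals against elements of $\mathcal P$.

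For a cube $Q$, let $\ell(Q)$ be its side, $tQ$ its closed concentric dilate, and $\|P\|_Q=\sup_Q|P|$. By scaling and equivalence of norms, there is $A=A(d)\ge1$ such that, for all $P\in\mathcal P$,
$$\|P\|_{5Q}+\ell(Q)\|\nabla P\|_{5Q}\le A\|P\|_Q,\qquad \|P\|_Q^2\le\frac A{|Q|}\int_QP^2.\tag{2}$$
Fix a power of two $b\ge4\sqrt d\,A$, and put $K=\max\{(b+2)^d,\,6A^2k\}$.

A *$Q$-atom* is a function $a$ that vanishes outside $3Q$, has zero moments, and satisfies $\|a\|_1\le C_0h^d$. Here $C_0$ is a sufficiently large constant depending only on $d$. For smooth $f$,
$$\Big|\int af\Big|\le Ch^d\int_{3Q}|D^df|.\tag{3}$$
Indeed, on the unit cube the embedding $W^{d,1}\subset L^\infty$ and the Poincaré inequality give $\inf_{P\in\mathcal P}\|f-P\|_\infty\le C\|D^df\|_1$. This inequality is invariant under dilation.

Fix a half-open cube $Q_0\supset\Omega$ of side at least $\operatorname{diam}\Omega$. Subdivide it repeatedly, each cube into $b^d$ congruent children. Order the cubes of each level along the $d$-dimensional Hilbert curve [15]. We use two properties of this order:

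- Consecutive cubes share a face.
- If $Q$ precedes $Q'$, then all children of $Q$ precede all children of $Q'$.

Thus, on a sufficiently fine level, each cube is an interval of consecutive small cubes. This orders any finite family of disjoint cubes.

Write $L^+$ for the successor of a cube $L$ on its own level. Then $L^+\subset3L\subset5L^+$. If $\eta$ vanishes outside $3L$, let $\Pi_L\eta=P1_{L^+}$, with $P\in\mathcal P$, be the unique such function with the same moments as $\eta$. By (2),
$$\|P\|_{L^+}^2\le\frac A{|L|}\int\eta P\le\frac{A^2}{|L|}\|\eta\|_1\|P\|_{L^+}.$$
Therefore
$$\|\Pi_L\eta\|_\infty\le A^2\|\eta\|_1/|L|.\tag{4}$$

### 3.2 Reserves

Fix a point $\xi_T$ in each cell $T$. For $S\subset\mathcal T$ define
$$\lambda_T=\min(x^0_T,1-x^0_T),\qquad\mu(S)=\sum_{T\in S}\lambda_T\theta_T|T|,\qquad S_Q=\{T\in S:\xi_T\in Q\}.$$
Relative to $S$, a cube $Q$ is *heavy* if $\mu(S_Q)\ge Kh^d$, and *light* otherwise. It is *full* if all its children are heavy.

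Since $\mu(S_Q)\le\frac12(\ell(Q)+2h)^d$, a heavy cube has side greater than $bh$. Every cube on which we operate is $Q_0$ or a child of a heavy cube. It therefore has side at least $h$, and the cells of $S_Q$ lie in $3Q$.

**Lemma 6.** Let $L$ be full relative to $S$. There are a *reserve* $B\subset S_L$ with $\mu(B)\le b^d(K+1)h^d$ and a linear map $Z:L^1(L)\to\mathbb R^B\subset\mathbb R^{\mathcal T}$ such that $\sigma(Zu)$ has the same moments as $u$, and
$$|(Zu)_T|\le\frac{2\|u\|_1}{Kh^d}\,\lambda_T.\tag{5}$$

*Proof.* For each child $Q$ of $L$, choose $B_Q\subset S_Q$ with $Kh^d\le\mu(B_Q)\le(K+1)h^d$ by adding cells one at a time. Let $B$ be the union of these sets. Put
$$a_Q(P)=\sum_{T\in B_Q}\lambda_T\theta_T\int_TP.$$

Given $P\neq0$, take a child $Q$ whose closure contains a point where $|P|=\|P\|_L$. By (2) and the choice of $b$, on $3Q$ the polynomial $P$ has constant sign and modulus at least $\|P\|_L/2$. Hence
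$$\Big(\sum_Qa_Q(P)^2\Big)^{1/2}\ge\tfrac12Kh^d\|P\|_L.$$

So there is a unique $P_u\in\mathcal P$, depending linearly on $u$, with $\sum_Qa_Q(P_u)a_Q(P)=\int_LuP$ for all $P\in\mathcal P$. The vector $t=(a_Q(P_u))_Q$ satisfies
$$|t|^2=\int_LuP_u\le\|u\|_1\frac{2|t|}{Kh^d}.$$
Define $(Zu)_T=t_Q\lambda_T$ for $T\in B_Q$. This map has both properties. ∎

### 3.3 The algorithm

Let $\bar x_T\in\{0,1\}$ be a nearest integer to $x^0_T$. Let $e_T$ denote a coordinate vector.

**Reduce$(S)$.** While $S$ has more than $k$ fractional coordinates, take $k+1$ of them. Choose $z\neq0$ supported on these such that $\sigma(z)$ has zero moments and
$$\sum_T(1-2\bar x_T)\theta_T|T|z_T=0.$$
This is possible because there are only $k$ equations. Make the move in which $\tau^\pm$ are the endpoints of $\{\tau:x+\tau z\in[0,1]^{\mathcal T}\}$.

Each such move makes another coordinate integral. The displayed equation conserves $\sum_T\theta_T|T|\,|x_T-\bar x_T|$, and only coordinates that are fractional at the start can change. By the triangle inequality, the total change $\Delta x$ made by Reduce$(S)$ satisfies
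$$\|\sigma(\Delta x)\|_1\le2E(S),\qquad E(S):=\sum_{T\in S,\ 0<x_T<1}\theta_T|T|\,|x_T-\bar x_T|,\tag{6}$$
where $E(S)$ is evaluated at the start of Reduce$(S)$. Also, $\sigma(\Delta x)$ has zero moments.

**Round$(Q,S)$.** This procedure is called with $S=S_Q$, at a time when the coordinates in $S$ have not yet been changed. The three cases are taken relative to $S$.

*Case 1: $Q$ is light.* Run Reduce$(S)$.

*Case 2: $Q$ is heavy but not full.* Run Round$(Q',S_{Q'})$ for every child $Q'$. Then run Reduce$(S)$.

*Case 3: $Q$ is full.* Starting from $\{Q\}$, replace a cube by its children whenever all those children are full. This stops, because heavy cubes have side greater than $bh$. The result is a partition $L_1<\dots<L_n$ of $Q$ into full cubes, each having a child that is not full.

Choose $B_j$ and $Z_j$ for each $L_j$ by Lemma 6. For $j=1,\dots,n$, perform these steps.

- (i) Run Round$(Q',S_{Q'}\setminus B_j)$ for every child $Q'$ of $L_j$.
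- (ii) Run Reduce$(S_{L_j})$.
- (iii) If $j<n$, then for each of the at most $k$ fractional coordinates $T\in S_{L_j}$, make the move
$$\tau\in\{-x_T,\,1-x_T\},\qquad z=e_T-\sum_{i>j}Z_i\big(1_{L_i}\Pi_{L_j}\sigma(e_T)\big).$$

The full algorithm runs Round$(Q_0,\mathcal T)$. It then rounds each remaining fractional coordinate $T$ by the move with $z=e_T$ and $\tau\in\{-x_T,1-x_T\}$.

### 3.4 Proof of Proposition 5

We say that a call *charges* $Q$ in Cases 1 and 2, and charges $L_1,\dots,L_n$ in Case 3. Its recursive calls take place on pairwise disjoint proper subcubes of the charged cubes. So no cube is charged twice, and the recursion is finite.

**Lemma 7.** Round$(Q,S)$ keeps $x$ in $[0,1]^{\mathcal T}$. It changes only coordinates $T\in S$ with $\lambda_T>0$, and it leaves at most $k$ fractional coordinates in $S$. Its total change of $\sigma(x)$ is a sum of atoms, with at most three $L$-atoms for each cube $L$ charged by the call or its subcalls.

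*Proof.* We use induction over the recursion. In Case 1 we have $E(S)\le Kh^d$. In Case 2 we have $E(S)\le b^dkh^d$ after the recursive calls. In both cases, (6) shows that Reduce contributes one $Q$-atom.

Consider Case 3. For $j<n$, the cube $L_j^+$ lies in $Q$ and directly follows $L_j$. Hence
$$L_j^+\subset\bigcup_{i>j}L_i.\tag{7}$$
We claim that, for every $i$,
$$\sum_{j<n}\frac{|L_i\cap L_j^+|}{|L_j|}\le3.\tag{8}$$
Two intersecting cubes of the hierarchy are nested, and the cubes $L_j^+$ are distinct. Those that contain $L_i$ lie on distinct levels, so they contribute at most $\sum_{t\ge0}b^{-dt}\le2$. If $L_j^+\subsetneq L_i$, then $L_i$ directly follows $L_j$, so $j=i-1$. This term contributes $1$. Thus (8) holds.

*Feasibility.* Before step (ii) for $L_i$, the reserve $B_i$ is changed only by moves (iii) with $j<i$. There are at most $k$ such moves for each $j$, and each has $\|\tau\sigma(e_T)\|_1\le h^d$. By (4) and (8), the $L^1$ norms of the functions $1_{L_i}\Pi_{L_j}\sigma(\tau e_T)$ sum to at most $3A^2kh^d$. By (5), until step (ii) for $L_i$ begins we always have
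$$|x_T-x_T^0|\le\frac{6A^2k}{K}\lambda_T\le\lambda_T\qquad(T\in B_i).\tag{9}$$
So all moves are feasible, and coordinates with $\lambda_T=0$ do not change.

The coordinates passed to the calls in (i) lie in none of $B_1,\dots,B_n$, so they are untouched when those calls begin. After (iii), all coordinates in $S_{L_j}$ are integral, and they are not changed again. Only $S_{L_n}$ retains fractional coordinates, at most $k$ of them.

*Atoms.* By induction and (9), at the start of (ii) we have
$$E(S_{L_j})\le b^dkh^d+2\mu(B_j).$$
So (ii) contributes one $L_j$-atom.

Let $\eta_j$ be the sum of the functions $\tau\sigma(e_T)$ over the moves (iii) for $L_j$. Put $u_i=1_{L_i}\sum_{j<n}\Pi_{L_j}\eta_j$. By (7), $\sum_iu_i=\sum_{j<n}\Pi_{L_j}\eta_j$. The moves (iii) therefore change $\sigma(x)$ by
$$\sum_{j<n}\eta_j-\sum_i\sigma(Z_iu_i)=\sum_{j<n}\big(\eta_j-\Pi_{L_j}\eta_j\big)+\sum_i\big(u_i-\sigma(Z_iu_i)\big).$$
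Each bracket has zero moments and vanishes outside $3L_j$ or $3L_i$, respectively. Moreover,
$$\|\eta_j\|_1\le kh^d,\quad\|\Pi_{L_j}\eta_j\|_1\le A^2kh^d,\quad\|u_i\|_1\le3A^2kh^d,\quad\|\sigma(Z_iu_i)\|_1\le\mu(B_i).$$
So the brackets give at most two further atoms for each $L_j$. ∎

The next lemma is the reason no logarithm appears.

**Lemma 8.** For $G\ge0$ and $1<q<\infty$,
$$\sum_{Q\text{ charged}}\int_{3Q}G\le C\|G\|_{L^q(\mathbb R^d)}.$$

*Proof.* Call a cube *terminal* if it is the cube of a Case 1 call. Terminal cubes are pairwise disjoint.

A cube charged in Case 2 has a light child, which is terminal. A cube $L_j$ charged in Case 3 has a child that is not full. That child is still not full after $B_j$ is removed, so the call on it is in Case 1 or 2.

Thus each charged cube $Q$ contains a terminal cube $Q^\circ$ at most two levels below it. We have $|3Q|\le3^db^{2d}|Q^\circ|$, and each terminal cube equals $Q^\circ$ for at most three cubes $Q$.

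Let $\mathcal MG$ be the uncentered Hardy–Littlewood maximal function over cubes. On $Q^\circ$ it is at least the mean of $G$ over $3Q$. Hence
$$\sum_Q\int_{3Q}G\le3^db^{2d}\sum_Q\int_{Q^\circ}\mathcal MG\le3^{d+1}b^{2d}\int_{Q_0}\mathcal MG.$$
Hölder's inequality and the boundedness of $\mathcal M$ on $L^q$ finish the proof. ∎

Apply (3), Lemma 7, and Lemma 8 with $G=|D^df|$. The final roundings add at most $kh^d\|f\|_{L^\infty(Q_0)}\le Ch^d\|f\|_{W^{d,q}}$. This proves Proposition 5 for smooth $f$, and the general case follows by density. ∎

### 3.5 Completion of the proof of Theorem 1

*Choice of the moves.* Given a cost vector $c'\in\mathbb R^{\mathcal T}$, choose in each move a value $\tau$ with $\tau\,c'\cdot z\le0$. Then $c'\cdot y\le c'\cdot x^0$. Alternatively, choose $\tau^+$ with probability $|\tau^-|/(\tau^++|\tau^-|)$. Then each move has conditional mean zero, so $\mathbb Ey=x^0$.

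*Several control values.* Process the pairs $i<j$ in $\{1,\dots,M\}$ one after another. For the current $\beta$, apply Proposition 5 with
$$\theta_T=\beta_{T,i}+\beta_{T,j},\qquad x^0_T=\beta_{T,i}/\theta_T,\qquad c'_T=\theta_T(c_{T,i}-c_{T,j}),$$
where $0/0=0$. Replace $(\beta_{T,i},\beta_{T,j})$ by $(\theta_Ty_T,\theta_T(1-y_T))$.

This keeps $\beta_T$ in $\Sigma$ and preserves zero entries. It does not increase the cost or, in the randomized version, it preserves the conditional mean. It changes components $i$ and $j$ by $\pm\sigma(y-x^0)$, and afterwards $\beta_{T,i}\beta_{T,j}=0$. After all pairs have been processed, the control is binary. This proves 2, 3 and the $W^{d,q}$ estimate.

*Other Sobolev orders.* Taking $q=2$ gives $\|\omega-\beta\|_{-d}\le Ch^d$, which also covers $s\ge d$. For $s<d$, use $\|\omega-\beta\|_0\le C$ and
$$\|u\|_{-s}\le\|u\|_0^{1-s/t}\|u\|_{-t}^{s/t}\qquad(0\le s\le t).\tag{10}$$
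This is Hölder's inequality for the Fourier transform.

*Operation count.* Since $|\Omega|\le Nh^d$, there are $O(\log(2N))$ levels. On each level, locating cells, testing cubes and choosing reserves takes $O(N)$ operations. Reduce$(S)$ takes $O(1+|S|)$ operations, because each move solves a system of fixed size. By the proof of (8), each $L_i$ meets $O(\log(2N))$ cubes $L_j^+$. All reserves are pairwise disjoint, so the moves (iii) cost $O(N\log(2N))$ in total. ∎

## 4. A second-order replacement for cell averaging

The cell averages used in [1] are only first-order accurate in general. For example, averaging the indicator of the left half of every cell of a uniform grid changes a first moment by order $h$. The following construction is second-order accurate and preserves the simplex constraint.

**Lemma 9.** For every relaxed control $\alpha$ and every grid, there is a cellwise constant relaxed control $\beta$ with
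$$\|\alpha-\beta\|_{-s}\le Ch^{\min(s,2)}\qquad\text{for all }s\ge0.$$

*Proof.* Extend $\alpha$ by zero. For each cell choose an axis-parallel cube $Q_T\supset T$ of side $h$. For bounded measurable $\gamma$ on $\mathbb R^d$, define two averages:

- $\mathcal A\gamma(x)$ is the mean of $\gamma$ over $x+[-h,h]^d$.
- $\mathcal B\gamma$ equals the mean of $\gamma$ over $Q_T$ on each cell $T$, and is zero outside $\Omega$.

If $x\in T$, then $Q_T\subset x+[-h,h]^d$. Hence $\mathcal A-2^{-d}\mathcal B$ preserves nonnegativity. The map
$$\Phi(\gamma)=(\mathcal A-2^{-d}\mathcal B)\gamma+2^{-d}\alpha$$
therefore sends $\Sigma$-valued functions on $\mathbb R^d$ to $\Sigma$-valued functions: the components of the image are nonnegative and sum to $1-2^{-d}1_\Omega+2^{-d}1_\Omega=1$.

Iterate $\Phi$ starting from the constant $(1,0,\dots,0)$. Components $2,\dots,M$ increase and are bounded, so the iterates converge pointwise. By dominated convergence, the limit $\gamma$ is a $\Sigma$-valued fixed point. Put $\beta=\mathcal B\gamma$. The fixed point equation reads
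$$\alpha-\beta=2^d(\gamma-\mathcal A\gamma)\quad\text{on }\mathbb R^d.$$

The kernel of $\mathcal A$ is even. So for $f\in C_c^\infty(\mathbb R^d)$, Fubini's theorem and Taylor's formula give
$$\Big|\int(\alpha_i-\beta_i)f\Big|=2^d\Big|\int\gamma_i(f-\mathcal Af)\Big|\le2^d\|f-\mathcal Af\|_1\le Ch^2\|D^2f\|_1.$$
Apply this to $\chi f$, where $\chi\in C_c^\infty(\mathbb R^d)$ is a fixed cutoff equal to $1$ on $\Omega$. We get $\|\alpha-\beta\|_{-2}\le Ch^2$. Now use (10). ∎

## 5. Proofs of Theorems 2 and 3

**Construction of $\hat v$.**

1. Put $\alpha=\phi\circ v$.
2. If $v\in U_{\mathcal T}$, put $\beta=\alpha$. Otherwise take $\beta$ from Lemma 9.
3. Round $\beta$ to $\omega$ by Theorem 1. Under (D$_s$), use the costs $c_{T,i}=\int_T(p_v\cdot\nu_i+g_i)$. Otherwise any costs will do.
4. Set $\hat v=\sum_i\omega_i\nu_i$.

If the relaxation is solved on the rounding grid, then $v\in U_{\mathcal T}$ and the iteration in Lemma 9 is never executed.

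**Proof of Theorem 2.** By the choice of $\phi$ and the identities $g(\nu_i)=g_i$,
$$\hat v-v=\sum_i(\omega_i-\alpha_i)\nu_i,\qquad R(\hat v)-R(v)=\sum_ig_i\int_\Omega(\omega_i-\alpha_i).\tag{11}$$
Theorem 1 and Lemma 9 give $\|\omega-\alpha\|_{-s}\le Ch^{\min(s,\kappa)}$ for all $s\ge0$. Testing with the cutoff $\chi$ gives $|\int_\Omega(\omega_i-\alpha_i)|\le Ch^\kappa$. This proves (a), and (b) follows.

Under (D$_s$), equation (11) and property 3 of Theorem 1 give
$$\begin{aligned}J(\hat v)-J(v)&\le\sum_i\int_\Omega(p_v\cdot\nu_i+g_i)(\omega_i-\alpha_i)+\tfrac\Lambda2\|\hat v-v\|_{-s}^2\\&\le\sum_i\int_\Omega(p_v\cdot\nu_i+g_i)(\beta_i-\alpha_i)+C\Lambda h^{2\min(s,\kappa)}.\end{aligned}$$
If $v\in U_{\mathcal T}$, the last sum vanishes, which proves (c). In general, Lemma 9 bounds it by $C(1+\|p_v\|_{H^r})h^{\min(r,2)}$. Since $\kappa\ge1$ and $h\le\operatorname{diam}\Omega$, we obtain (d). ∎

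**Proof of Theorem 3.** The differences $\hat v^n-v^n$ are bounded in $L^\infty$ and tend to zero in $H^{-1}$. So they tend to zero weakly-$*$. Also $R(\hat v^n)-R(v^n)\to0$.

The set $U$ is weak-$*$ sequentially compact. Suppose $v^n\rightharpoonup^*v^*$ along a subsequence. Lower semicontinuity gives $J(v^*)=J^*$. Both $F(v^n)$ and $F(\hat v^n)$ tend to $F(v^*)$, and hence
$$R(v^n)=J(v^n)-F(v^n)\to R(v^*).$$
This proves (1). Every subsequence has such a further subsequence, so $J(\hat v^n)\to J^*$.

The rates follow from Theorem 2(b) and (d). The table follows by applying Theorem 2 to minimizers of $J$ over $U_{\mathcal T}$ and over $U$. ∎

## 6. Proof of Theorem 4

Let the cells be $a_T+[0,\delta)^d$ with $\delta=2^{-n}$, up to null sets. Then $h=\sqrt d\,\delta$.

**(a)** For $\psi\in C_c^\infty((0,1)^d)$ and signs $\epsilon_T$, we have
$$f=\sum_T\epsilon_T\,\psi\Big(\frac{\cdot-a_T}\delta\Big)\quad\Longrightarrow\quad\|f\|_{H^s}\le C\delta^{-s}.\tag{12}$$
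For integer $s$ this follows from the disjoint supports. For other $s$ it follows by interpolation.

Let $v_1\equiv1/3$ and $w\in V_{\mathcal T}$. Take $\int\psi=1$ and $\epsilon_T=\operatorname{sign}(w_T-1/3)$. Then $\int(w-v_1)f\ge1/3$. Also $|\int_\Omega(w-v_1)|\ge\delta^d/3$, because $3$ does not divide $\delta^{-d}$. Testing with $f$ and with a fixed cutoff gives
$$\|w-v_1\|_{-s}\ge c\,\delta^{\min(s,d)}.\tag{13}$$

Let $v_2=1_{\{x_1<1/3\}}$ and $w\in U_{\mathcal T}$. The hyperplane $x_1=1/3$ cuts one layer of cells into two slabs, each of thickness at least $\delta/3$. Considering only that layer,
$$\int_\Omega(x_1-\tfrac13)(w-v_2)=\int_\Omega|x_1-\tfrac13|\,|w-v_2|\ge\frac{\delta^2}{18}.\tag{14}$$
In particular, $\|w-v_2\|_{-s}\ge c\delta^2$. Together with (13), this proves that the $H^{-s}$ exponents are optimal.

The objectives $F(w)=\|w-v_1\|_{-s}$ and $F(w)=\|w-v_2\|_{-s}$ show that the first row of the table is sharp. For the second row we use three objectives.

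- $F(w)=\frac12\|w-v_1\|_{-s}^2$ satisfies (D$_s$) with $\Lambda=1$ and $p_{v_1}=0$. By (13), both gaps are at least $c\delta^{2\min(s,d)}$.
- $F(w)=\int(x_1-\frac13)w$ has a smooth gradient. By (14), its total gap is at least $\delta^2/18$.
- Let $F(w)=\int pw$, where $p=\delta^rf$ and $f$ is given by (12) with $\epsilon_T=1$, $\psi\ne0$ and $\int\psi=0$. Then $\|p\|_{H^r}$ is bounded uniformly in $\delta$. We have $J^{\rm int}_{\mathcal T}=0$ and $J^*=-\frac12\delta^r\|\psi\|_1$.

All these objectives are convex and weak-$*$ sequentially continuous. Only the last depends on the grid. It shows that the exponent $r$ is optimal for bounds that are uniform in $\|p\|_{H^r}$.

**(b)** Let $z_1,\dots,z_N$ be the cell centers in the given order. Fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on $[1/4,3/4]^d$.

Suppose that $z_j$ lies in this middle cube and $j<N$. Some coordinate $x_a$ differs by at least $\delta$ between $z_j$ and $z_{j+1}$. Since $x_a=\zeta x_a+x_a(1-\zeta)$, either $\zeta x_a$ or $\zeta$ differs by at least $\delta/2$ between these points. A fixed proportion of the centers lie in the middle cube. So one of the functions $f\in\{\zeta,\zeta x_1,\dots,\zeta x_d\}$ satisfies
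$$\sum_{j<N}|f(z_j)-f(z_{j+1})|\ge cN\delta.$$

Put $\varphi_0=\varphi_N=0$, and $\varphi_j=\frac14\operatorname{sign}(f(z_j)-f(z_{j+1}))$ for $0<j<N$. On the $j$th cell define
$$w_j=1_{\{\varphi_j<\varphi_{j-1}\}},\qquad v_j=w_j+\varphi_j-\varphi_{j-1}\in[0,1].$$
The prefix sums of $v-w$ are the numbers $\varphi_j\in[-\frac14,\frac14]$. Any other binary vector has prefix error at least $3/4$ at the first index where it differs from $w$. So $w$ is the unique minimizer of the largest prefix error. It is also the output of sum-up rounding, whose prefix errors for two control values are at most $1/2$.

The midpoint rule and summation by parts give, for small $\delta$,
$$\int(v-w)f=\delta^d\sum_{j<N}\varphi_j\big(f(z_j)-f(z_{j+1})\big)+O(\delta^2)\ge c\delta.\tag{15}$$
Since $f$ belongs to a fixed finite set of smooth functions, (b) follows. ∎

## 7. Elliptic tracking problems

Let $m=1$, and let $\Omega$ be convex or of class $C^{1,1}$. For $u\in L^2(\Omega)$, let $\mathcal Su\in H_0^1(\Omega)$ solve $-\Delta\mathcal Su=u$.

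**Corollary 10.** Let $d\ge2$, $\bar y\in L^2(\Omega)$ and $F(v)=\frac12\|\mathcal Sv-\bar y\|_{L^2}^2$. For every relaxed multibang regularizer, every grid and every $v\in U$,
$$\|\mathcal S\hat v-\mathcal Sv\|_{L^2}\le Ch^2,\qquad J^{\rm int}_{\mathcal T}-J^{\rm rel}_{\mathcal T}\le Ch^4,\qquad J^{\rm int}_{\mathcal T}-J^*\le C(1+\|\bar y\|_{L^2})h^2.$$
The first two exponents are optimal. On the unit cube, the worst-case state error of sum-up rounding is at least $ch$ for every ordering of a fine uniform dyadic grid.

*Proof.* The map $\mathcal S:L^2(\Omega)\to H^2(\Omega)$ is bounded, and $\mathcal S$ is self-adjoint on $L^2$. By duality, $\|\mathcal Su\|_{L^2}\le C\|u\|_{-2}$. Expanding the square gives (D$_2$) with $p_v=\mathcal S(\mathcal Sv-\bar y)$ and $\|p_v\|_{H^2}\le C(1+\|\bar y\|_{L^2})$. The upper bounds now follow from Theorem 2.

For $f\in C_c^\infty(\Omega)$ we have $|\int uf|\le\|\mathcal Su\|_{L^2}\|\Delta f\|_{L^2}$. In the setting of Theorem 4, the function (12) used for $v_1$ therefore gives $\|\mathcal S(w-v_1)\|_{L^2}\ge ch^2$ for all $w\in V_{\mathcal T}$. With $\bar y=\mathcal Sv_1$, the integrality gap is at least $ch^4$. The statement on sum-up rounding follows in the same way from (15). ∎

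The results concern orders of convergence. The constants $b$ and $K$ are large, and we have not tried to optimize them.
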